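# Every element of a finite simple transitive group is a product of two derangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Larsen, Shalev and Tiep stated in the title. We also show that every non-identity element of a finite simple group of Lie type is the product of a regular unipotent element and an element whose order is divisible by any prescribed non-defining prime divisor of the group order.

## 1. Introduction

A *derangement* is a permutation without fixed points. Simple groups are non-abelian.

**Theorem 1.** *In a finite simple transitive permutation group, every element is a product of two derangements.*

**Previous results.** Larsen, Shalev and Tiep [LST] conjectured Theorem 1. They proved it for alternating groups and for groups of sufficiently large order. Burness and Fusari [BF] proved it for:

- sporadic groups and groups of Lie type of rank one;
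- primitive groups with soluble point stabiliser;
- $\mathrm{PSL}_n(q)$, except when $n\ge4$ and the stabiliser fixes a point or hyperplane.

Kishnani and Kundu [KK] refined the alternating case. Thompson's conjecture, announced in [LWZ], does not imply Theorem 1, since its class need not consist of derangements.

We settle all the remaining cases. By a conditional theorem of [BF], this gives the following.

**Corollary.** *If $N$ is the socle of a finite primitive group of degree at least $3$, then every element of $N$ is a product of two derangements lying in $N$.*

One of our tools is of independent interest.

**Theorem 2.** *Let $G=\mathbf G^F$ be quasisimple, with $\mathbf G$ simple and simply connected. Let $T_0$ be a proper subgroup of a maximal torus $T$ of $G$. Then every non-central $g\in G$ equals $xu$, where $u$ is regular unipotent and the semisimple part of $x$ is conjugate to an element of $T\setminus T_0$.*

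**Method.** Malcolm [Mal], following [MSW] and [GM1], bounds the involution width by choosing two regular semisimple classes on which very few characters are simultaneously non-zero. He then estimates the surviving characters. Pairs of tori are used similarly in [LM1] and [LST].

We replace the two classes by class functions supported on derangements. Averaging inside a torus removes the non-unipotent characters, and averaging over tori usually leaves just one non-trivial character. No estimate is then needed, so small fields cause no difficulty. Robinson [Ro] uses a related averaging over $p$-sections.

The proof relies on the classification of finite simple groups, on [BF], and on published tables of maximal subgroups and characters. Steps that consist of reading such tables are identified. No new machine computation is used.

## 2. The two tools

Let $S$ be the simple group. Enlarging the point stabiliser only shrinks the set of derangements, so we take it to be maximal. We may also replace it by its image under an automorphism of $S$. We assume that we are not in a case covered by [LST] or [BF]. In particular, the stabiliser is insoluble.

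The Tits group is treated in §5.4. Otherwise $S=G/Z(G)$, with $G$ as in Theorem 2, over a field of order $q=p^f$. Let $H<G$ be the point stabiliser and $\Delta\subset G$ the set of derangements. Call $H$ *good* if $G\setminus Z(G)\subseteq\Delta^2$. Since $\Delta=\Delta^{-1}\neq\emptyset$, it suffices to show that $H$ is good. Note that $x\in\Delta$ whenever some power of $x$ lies in $\Delta$.

Write $\Phi_e$ for the $e$th cyclotomic polynomial evaluated at $q$. Write $\Phi_e^*$ for the largest divisor of $q^e-1$ prime to all $q^i-1$ with $i<e$. For $e\ge3$ and $(q,e)\ne(2,6)$, Zsigmondy's theorem gives a prime $r_e\mid\Phi_e^*$. Unless $q^e=64$, we choose it so that $p$ has order $fe$ modulo $r_e$.

"Torus" means $T=\mathbf T^F$ for an $F$-stable maximal torus $\mathbf T$. We extend the Deligne–Lusztig map $\theta\mapsto R_T(\theta)$ linearly and put $R_T=R_T(1)$. We use the following facts [Ca, Chs. 7–8].

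- **(D1)** $R_T(\alpha)(g)=0$ unless the semisimple part of $g$ is conjugate to an element of the support of $\alpha$. Also $R_T(\theta)(u)=1$ for $\theta\in\mathrm{Irr}(T)$ and $u$ regular unipotent.
- **(D2)** If $\theta,\theta'$ have different orders, then $R_T(\theta)$ and $R_{T'}(\theta')$ have no common constituent. Also $\langle R_T,1\rangle=1$, and $\langle R_T,R_{T'}\rangle=0$ for non-conjugate tori.
- **(D3)** If $\chi$ is unipotent and $x\in T$ is regular, then $\chi(x)=\langle\chi,R_T\rangle$. For a Levi subgroup $L$, the Lusztig induced character $R_L(1)$ is a weighted average of the $R_T$ with $T\le L$.
- **(D4)** For groups with connected centre, each Lusztig series contains exactly one character with non-zero mean on the regular unipotent elements [GLL].

Put $\hat\chi=\chi/\chi(1)$. For class functions $\xi,\xi'$, define
$$(\xi*\xi')(g)=\frac1{|G|}\sum_{xy=g}\xi(x)\xi'(y)=\sum_{\chi\in\mathrm{Irr}(G)}\langle\xi,\chi\rangle\langle\xi',\chi\rangle\hat\chi(g).$$

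### 2.1 Averaging

Let $T^m$ be the subgroup of $m$th powers in $T$. Call $T$ *$m$-covered* if every coset of $T^m$ meets $\Delta$, and *$m$-full* if some coset of $T^m$ lies in $\Delta$.

An unordered pair $(\xi,\xi')$ is *admissible* if, for some $m$, one member is a linear combination of $R_T$ with $T$ $m$-covered, and the other is a linear combination of $R_{T'}$ with $T'$ $m$-full.

**Lemma 3.** *If $(\xi,\xi')$ is admissible and $(\xi*\xi')(g)\ne0$, then $g\in\Delta^2$.*

*Proof.* By bilinearity, assume $\xi=R_T$ and $\xi'=R_{T'}$. Let $\alpha$ be the indicator function of a transversal to $T^m$ consisting of derangements. Let $\beta$ be that of a coset of $T'^m$ contained in $\Delta$. Scale both to have mean $1$.

Then $\alpha-1$ involves only characters with $\theta^m\neq1$, while $\beta-1$ involves only characters with $\theta^m=1\ne\theta$. By (D2),
$$R_T(\alpha)*R_{T'}(\beta)=R_T*R_{T'}.$$
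Both factors on the left are supported on $\Delta$, by (D1). ∎

Unless we say otherwise, admissibility comes from this criterion:

> **(C)** Every torus used in $\xi'$ contains a derangement, and every torus used in $\xi$ contains a derangement $x$ whose order is prime to the orders of the tori used in $\xi'$.

Indeed, let $m$ be the product of those orders. The tori used in $\xi'$ are then $m$-full. Each coset of $T^m$ contains an element $xy$ such that all primes dividing $|y|$ divide $m$, and $x$ is a power of $xy$.

Call a pair *thin* if $\xi*\xi'=1\pm\hat\chi$ for some irreducible $\chi\ne1$. Since $|\hat\chi(g)|<1$ for non-central $g$, **a thin admissible pair makes $H$ good**.

Suppose $\xi,\xi'$ are averages of $R_T$'s with no class of tori in common. They are orthogonal by (D2). If they share at most one non-trivial constituent, it follows that $\xi*\xi'=1-\hat\chi$.

### 2.2 Regular unipotent elements

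*Proof of Theorem 2.* Choose $1\ne\theta\in\mathrm{Irr}(T)$ trivial on $T_0$. Embed $\mathbf G$ as the derived subgroup of a reductive group $\tilde{\mathbf G}$ with connected centre, and extend $\theta$ to a character $\tilde\theta$ of $\tilde T$. The function $\psi=R_{\tilde T}(1)-R_{\tilde T}(\tilde\theta)$ restricts to $R_T(1-\theta)$ on $G$.

Let $\mu(\chi)$ be the mean of $\chi\in\mathrm{Irr}(\tilde G)$ on the regular unipotent elements $u$. By Schur's lemma, the mean of $\chi(gu^{-1})$ is $\mu(\chi)\hat\chi(g)$.

By (D1) and (D4), $R_{\tilde T}(\tilde\theta)$ has exactly one constituent $\chi_\theta$ with $\mu(\chi_\theta)\ne0$, and its multiplicity is $\mu(\chi_\theta)^{-1}$. For $R_{\tilde T}(1)$, the corresponding constituent is trivial. So the mean of $\psi(gu^{-1})$ is
$$1-\hat\chi_\theta(g).$$

A linear constituent of $R_{\tilde T}(\tilde\theta)$ would restrict to $\tilde\theta$ on $\tilde T$, forcing $\theta=1$. Thus $\chi_\theta$ is non-linear, and its kernel meets $G$ centrally. Hence $\psi(gu^{-1})\neq0$ for some $u$. Now apply (D1). ∎

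**Lemma 4.** *Suppose $H$ contains no regular unipotent element, and some torus is not generated by its non-derangements. Then $H$ is good.*

This is immediate from Theorem 2. The second hypothesis holds if a prime $r\ne p$ divides $|G|$ but not $|H|$. More generally, it holds if $r\mid|T|$ and all elements of order $r$ in $T$ are derangements.

A proper connected reductive subgroup of maximal rank contains no regular unipotent element. This is because such an element involves every simple root of any Borel subgroup containing it.

## 3. Thin pairs

### 3.1 Coxeter tori

Let $G$ be untwisted, with Weyl group $W$, and let $T_w$ be the torus of type $w$. Suppose $w$ lies in a parabolic subgroup of $W$ whose factors all have type $A$. Harish-Chandra induction gives
$$R_{T_w}=\sum_{\phi\in\mathrm{Irr}(W)}\phi(w)\chi_\phi,\tag{1}$$
where the $\chi_\phi$ are the principal series unipotent characters.

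Let $T_c$ be a Coxeter torus. By [Lu], the principal series constituents of $R_{T_c}$ are the characters $\chi_k$ labelled by the exterior powers $\Lambda^k$ of the reflection representation, with multiplicities $(-1)^k$. Hence
$$R_{T_c}*R_{T_w}\ \text{ is obtained from }\det(1-tw)\text{ by replacing }t^k\text{ with }\hat\chi_k.\tag{2}$$

### 3.2 Classical groups

Consider the groups

- $\mathrm{SU}_n(q)$ with $n\ge4$;
- $\mathrm{Sp}_{2n}(q)$ with $n\ge2$, and $q\ge4$ if $n=2$;
- $\Omega_{2n+1}(q)$ with $n\ge3$ and $q$ odd;
- $\Omega^\eta_{2n}(q)$ with $n\ge4$.

We treat $\mathrm{PSp}_4(3)$ as $\mathrm{SU}_4(2)$. Elements and subgroups of spin groups are described by their images in $\Omega$.

A *type* $\tau$ of *size* $a\le n$ specifies a Levi subgroup $L_\tau$.

- In $\mathrm{SU}_n(q)$, the type is the integer $a$, and $L_\tau=(C_{q^a-(-1)^a}\times\mathrm{GU}_{n-a}(q))\cap G$.
- Otherwise the type is $(a,\epsilon)$ with $\epsilon=\pm$. Here $L_\tau$ comes from a cyclic torus of order $q^a-\epsilon$ on a non-degenerate $2a$-space, times the classical group of the complement. In $\Omega_{2n}^\eta(q)$, the only type of size $n$ is $(n,\eta)$.

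Put $\xi_\tau=R_{L_\tau}(1)$. Two distinct types of sizes $a,b$ are *compatible* if $a+b>n$. In $\Omega^\eta_{2n}(q)$ we also require $a\ne b$ and $a,b>n/2$.

**Proposition 5.** *If $\sigma,\tau$ are compatible, then $\xi_\sigma*\xi_\tau=1-\hat\chi$ for some irreducible $\chi\ne1$.*

*Proof.* Since $a+b>n$, the two Levi subgroups have no class of tori in common. So it suffices to show that there is at most one common non-trivial constituent.

Represent a Lusztig symbol as a set of beads at positions $(h,s)\in\mathbb Z\times\{\pm\}$, up to interchanging the two rows. Call $h$ the height. Let $\Sigma$ consist of all positions with $h<0$, together with $(0,-)$ in type $D$. Put $\eta=+$ in types $B$ and $C$.

The trivial characters of $G$ and $L_{(a,\epsilon)}$ have symbols $\Sigma\cup\{(n,\eta)\}$ and $\Sigma\cup\{(n-a,\eta\epsilon)\}$. By Asai's formula (see [FS], [LM2]), each constituent of $\xi_{(a,\epsilon)}$ arises from the latter by moving one bead from $(h,s)$ to a vacant position $(h+a,s\epsilon)$. In type $D$, degenerate symbols can also occur when $a=n$. They do not occur when $n/2<a<n$, so they cannot be common constituents. For unitary groups the same rule holds with one row, and the signs below are ignored.

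Moving the added bead gives the trivial character. In type $D$, moving $(0,-)$ gives a symbol whose beads of non-negative height have heights $a$ and $n-a$. By compatibility, this is not a common non-trivial constituent.

Every other constituent has exactly one hole $(h,s)$ with $h<0$. Its beads outside $\Sigma$ are
$$(n-a,\eta\epsilon)\quad\text{and}\quad(h+a,s\epsilon).$$
Suppose it also arises from the type $(b,\delta)$, where $a\le b$. Then it has a bead at $(h+b,s\delta)$, a condition unaffected by interchanging rows.

If $a<b$, comparing heights gives $\{n-a,h+a\}=\{n-b,h+b\}$. So $h+b=n-a$, and there is only one bead at this height. If $a=b$, we are in type $B$ or $C$ with $\delta=-\epsilon$, so $(h+b,s\delta)\ne(h+a,s\epsilon)$.

In both cases $(h+b,s\delta)=(n-a,\eta\epsilon)$. This determines the hole, and hence the symbol. ∎

Let $m_\tau$ be $q^a-\epsilon$, or $q^a-(-1)^a$ in the unitary case. When $a=n$, divide this number by $q+1$ for unitary groups and by $(2,q-1)$ for orthogonal groups. Every torus of $L_\tau$ contains an element with an eigenvalue of order $m_\tau$. Say that $H$ *misses* $\tau$ if no element of $H$ has such an eigenvalue.

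Define an exponent $e(\tau)$ in the following cases:

- $e(a,-)=2a$ for $a\ge2$, and $e(a,+)=a$ for odd $a\ge3$;
- for unitary groups and $a\ge3$, $e(a)$ is $2a$, $a$ or $a/2$, according as $a$ is odd, $0\bmod4$ or $2\bmod4$.

Say that $H$ *strongly misses* $\tau$ if it has no element of order $\Phi^*_{e(\tau)}$.

**Lemma 6.** *Let $\sigma,\tau$ be compatible, with $\sigma$ of size greater than $n/2$. Suppose $H$ strongly misses $\sigma$. If $H$ misses $\tau$, or if the centre of $L_\tau$ contains a semisimple derangement, then $H$ is good.*

*Proof.* Every torus of $L_\sigma$ contains an element of order $\Phi^*_{e(\sigma)}$, and this number is prime to $|L_\tau|$. Every torus of $L_\tau$ contains a derangement. Apply (C) and Proposition 5. ∎

## 4. Classical groups

Write $P_k$ for the stabiliser of a totally singular $k$-space. Write $N_k$ for the stabiliser of a non-degenerate $k$-space of at most half the dimension, or of a non-singular point when $k=1$. Other subgroups are named by their Aschbacher type or their image in $S$.

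In $\mathrm P\Omega_8^+(q)$, triality takes $P_4$ to $P_1$. It takes the irreducible subgroups of types $\mathrm{GL}_4$, $\mathrm{GU}_4$, $\mathrm{Sp}_2\otimes\mathrm{Sp}_4$ and $\Omega_7$ to reducible ones. In $\mathrm{Sp}_4(q)$ with $q$ even, a graph automorphism takes $\mathrm{Sp}_2(q)\wr2$ and $\mathrm{Sp}_2(q^2).2$ to $\mathrm O_4^\pm(q)$. We make these replacements.

### 4.1 Applications of Lemma 4

**(a) $N_1$ in $\mathrm{SU}_n(q)$ or $\Omega_{2n+1}(q)$.** A regular unipotent element has a unique eigenline, and it is singular. In the unitary case, $r_{e(n)}\nmid|H|$. If $H$ has type $\mathrm O^\eta_{2n}(q)$, use the torus $(n,-\eta)$, with $r=r_{2n}$ or $r_n$ respectively for $\eta=+$ or $-$. Its elements of order $r$ have a unique eigenline, whose complement has type $-\eta$.

**(b)** The subgroups

- $\mathrm O_n^\pm(q)<\mathrm{SU}_n(q)$, with $n\in\{4,6\}$ and $q$ odd;
- $\mathrm{GL}_n(q).2$ and $\mathrm{GU}_n(q).2$ in $\mathrm{Sp}_{2n}(q)$, with $q$ odd;
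- $\mathrm{Sp}_2(q^3).3<\mathrm{Sp}_6(q)$, with $p\ne3$.

No unipotent element of $H$ has a single Jordan block. One of $r_{2n},r_{2n-2}$ divides $|G|$ but not $|H|$.

**(c) $\mathrm{Sp}_2(q^2).2<\mathrm{Sp}_4(q)$, with $q\ge5$ odd.** Again there is no single Jordan block. Choose an odd prime $r\mid q^2-1$. Elements of order $r$ in the torus $C_{q-1}\times C_{q+1}$ have non-zero fixed vectors. Those in $H$ do not.

**(d) Type $\mathrm O_n(q^2)$ in $\Omega_{2n}^\pm(q)$.** We have $r_a\nmid|H|$ for the odd $a\in\{n-1,n-2\}$. A regular unipotent $u$ has blocks $(2n-1,1)$, or $(2n-2,2)$ if $p=2$, so it is not $\mathbb F_{q^2}$-linear.

Thus $u\in H$ would force $p=2$, in which case $n$ is even. Then $u^2$ would have blocks $(n-1,1)$ over $\mathbb F_{q^2}$. This is impossible in $\mathrm{Sp}_n(q^2)$.

**(e) Small cases** [ATLAS].

- The subgroups $2^4{:}A_6$, $A_7$, $\mathrm L_3(4)$ of $\mathrm U_4(3)$ have no element of order $9$. The first has order prime to $7$. The other two have no element of order $8$, and $S$ has a cyclic torus of order $8$.
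- The subgroup $\mathrm L_2(11)<\mathrm U_5(2)$ has no element of order $8$ or $9$. Use the cyclic torus of order $9$.
- The subgroup $A_9<\Omega_8^+(2)$ has no element of order $8$, and meets only one of the three classes of subgroups of order $5$. Use a torus of order $15$.

In each case, the first order mentioned is that of a regular unipotent element.

### 4.2 Applications of Lemma 6

In each row below, $H$ misses both types, and at least one strongly. This follows from $|H|$ and from the orders of its eigenvalues or elements. For $q=2$, missing $(3,-)$, or the unitary type $3$, means having no eigenvalue of order $9$.

| Group | $H$ | Types |
|---|---|---|
| $\mathrm{SU}_n$ | $P_k$ ($k<\lfloor n/2\rfloor$), $N_k$ ($k\ge2$) | $n,\ n-1$ |
| $\mathrm{SU}_n$, $n\ne4,6$ | $P_{\lfloor n/2\rfloor}$, $\mathrm{GL}_{n/2}(q^2).2$, $\mathrm{Sp}_n(q)$, $\mathrm O_n(q)$ | the two largest odd types |
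| $\mathrm{SU}_n$ | $\mathrm{GU}_{n/k}(q^k).k$, $k<n$ | $n-1,\ n-2$ |
| $\mathrm{SU}_9(2)$ | $J_3$ | $7,\ 9$ |
| $\mathrm{Sp}_{2n},\Omega_{2n+1}$ | $P_k$ ($k<n$), $N_k$ ($k\ge2$) | $(n,+),(n,-)$ |
| $\mathrm{Sp}_{2n},\Omega_{2n+1}$, $n\ge3$ | $P_n$ | $(n,-),(n-1,-)$ |
| $\mathrm{Sp}_{2n}$, $n\ge4$ | $\mathrm{Sp}_n(q^2).2$ | $(n-1,+),(n-1,-)$ |
| $\mathrm{Sp}_6,\Omega_7$ | $G_2(q)$; $\mathrm L_2(13)<\mathrm{PSp}_6(3)$ | $(2,-),(3,-)$ |
| $\mathrm{Sp}_6$, $p=3$ | $\mathrm{Sp}_2(q^3).3$ | $(2,-),(2,+)$ |
| $\mathrm{Sp}_8(2)$ | $\mathrm L_2(17)$ | $(3,+),(4,+)$ |
| $\mathrm{Sp}_{12}(2)$ | $S_{14}$, $\mathrm L_2(25).2$ | $(5,+),(4,-)$ |
| $\Omega^\eta_{2n}$ | $P_k$ ($2\le k\le n-2$), $N_k$ ($k\ge3$) | $(n,\eta)$ and one of $(n-1,\pm)$ |
| $\Omega^-_{2n}$ | $P_{n-1}$ | $(n,-),(n-1,-)$ |
| $\Omega^+_{2n}$, $n\ge5$ | $P_n$, $\mathrm{GL}_n(q).2$ | $(n-1,-),(n-2,-)$ |
| $\Omega^\eta_{2n}$, $n\ge5$ | $\mathrm{GU}_n(q)$ | $(a,(-1)^{a+1})$, $a=n-1,n-2$ |
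| $\mathrm{Sp},\Omega$, $n\ge5$ | field extension of odd prime degree $k$ | two $(a,-)$ with $a\ge n-2$, $k\nmid a$ |

Two further cases use the other alternative in Lemma 6.

For $P_2<\mathrm{Sp}_4(q)$, take $\sigma=(2,-)$ and $\tau=(1,-)$. The element $x\oplus I_2$, with $x$ of order $q+1$, is central in $L_\tau$ and is a derangement.

For $S_9<\Omega_7(3)$, take $\sigma=(3,+)$ and $\tau=(2,+)$. The centre of $L_\tau$ contains an element with eigenvalues $i,i,-i,-i,1,1,1$, where $i^2=-1$. On the deleted permutation module or its sign twist, only cycle type $(4,4,1)$ gives an element of order $4$ with $i$ as a double eigenvalue. That element also has eigenvalue $-1$. So our central element is a derangement.

### 4.3 Other pairs

**(a) $P_1,N_1,N_2$ in $\Omega^\eta_{2n}(q)$.** Use the types $(n,\eta)$ and $(n-1,\delta)$. Both Levi subgroups are tori, say $T$ and $T'$.

Let $r=r_{2n}$ if $\eta=-$ and $r=r_n$ if $\eta=+$, taking $r=7$ for $\Omega_{12}^+(2)$. Then $r\nmid|T'|$. An element of order $r$ in $T$ fixes no subspace of dimension $1$ or $2$.

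The torus $T'$ has a factor acting on a $2$-space. Choose $\delta$ so that this space has minus type if $H=P_1$ or $N_1$, and the type opposite to that stabilised by $H$ if $H=N_2$. A product of generators of the two cyclic factors lies in $\Omega$ and is a derangement. Proposition 5 and (C) apply.

**(b) $P_{n/2}$, $\mathrm{GL}_{n/2}(q^2).2$, $\mathrm{Sp}_n(q)$ in $\mathrm{SU}_n(q)$, for $n=4,6$.** Take tori $T,T'$ of cycle types $(n-1,1)$ and $(n-3,2,1)$. Only the linear characters of $S_n$ are non-zero on both cycle types. So $(R_T,R_{T'})$ is thin.

Choose $y\in T'$ with eigenvalues
$$\lambda,\ \lambda^{-q},\ \lambda^{q-1},\ 1\quad(n=4),\qquad \alpha,\ \alpha^{q^2},\ \alpha^{q^4},\ 1,\ 1,\ \beta\quad(n=6).$$
Here $|\lambda|=q^2-1$, $|\alpha|=q^3+1$, and $\beta=\alpha^{-1-q^2-q^4}$ has order $q+1$.

The element $y^2$ has a simple eigenvalue of order dividing $q+1$. It therefore fixes no totally singular $n/2$-space. Also, the eigenvalues of $y$ cannot be split into pairs with a common product in $\mathbb F_{q^2}$. For $n=4$, check the three pairings. For $n=6$, exactly three eigenvalues lie outside $\mathbb F_{q^2}$. So $y\in\Delta$ in all cases.

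Criterion (C) applies with $r_{2n-2}$ unless $(n,q)=(4,2)$. In that case $T'=C_3^2$ is $3$-full. Every non-identity element of $T=C_9$ has a power conjugate to $y$, so $T$ is $3$-covered.

**(c) $\mathrm O^\pm_{2n}(q)<\mathrm{Sp}_{2n}(q)$ and $\mathrm{Sz}(q)<\mathrm{Sp}_4(q)$, with $q\ge4$ even.** A symplectic element without eigenvalue $1$ preserves exactly one quadratic form polarising to the given form.

Let $H=\mathrm O_{2n}^-(q)$, and let $T$ be the torus $(n,+)$. Its non-identity elements are derangements, so it is $(q-1)$-covered. Let $\xi'$ be the average of $R_{T_w}$ over $w\in S_n<W$. Each $T_w=\prod\mathbb F_{q^{a_i}}^*$ is $(q-1)$-full: take the coset on which all norms equal a fixed $\lambda\in\mathbb F_q\setminus\{0,1\}$.

By (1), $\xi'$ is the sum of the characters labelled by the bipartitions $((n-k),(k))$. The corresponding characters of $W$ vanish on an $n$-cycle unless $k=0$ or $n$. Hence $R_T*\xi'=1+\hat\chi$.

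The same argument works for $\mathrm{Sz}(q)$. Its order is prime to $q+1$, and its non-identity semisimple elements are regular in $\mathrm{Sp}_4(q)$. So the same elements are derangements.

Let $H=\mathrm O_{2n}^+(q)$, so that $r_{2n}\nmid|H|$. Let $\xi'$ be the average of $R_{T_{ws}}$ over $w\in S_{n-1}$, where $s$ changes the sign of the last coordinate. All these tori contain the derangement $(\lambda I,z)\in\mathrm{GL}_{n-1}(q)\times\mathrm{SL}_2(q)$, with $|z|=q+1$. The average of $\det(1-tws)$ is $1-t^2$. By (2) and (C), the pair $(R_{T_c},\xi')$ is thin and admissible.

**(d) $P_1<\mathrm{SL}_n(q)$ and $\mathrm O^\eta_{2n}(2)<\mathrm{Sp}_{2n}(2)$.** These actions are $2$-transitive, with permutation character $1+\rho$. As $\mathrm{SL}_4(2)\cong A_8$ is excluded, $\rho(1)>20$. We find an admissible pair such that
$$R_T*R_{T'}=1+\hat\rho-\hat\chi-\widehat{\mathrm{St}},\qquad\chi\ne1,\tag{3}$$
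and such that $T$ contains a regular derangement.

This suffices. By Gow [Go], every non-identity semisimple element of $S$ lies in the product of any two regular semisimple classes. If $g$ is not semisimple, then $\mathrm{St}(g)=0$ and $\rho(g)\ge-1$, while $|\hat\chi(g)|\le19/20$ by Gluck [Gl]. So (3) does not vanish at $g$.

For $\mathrm{SL}_n(q)$, take cycle types $(n)$ and $(n-2,2)$. The polynomial in (2) is $(1+t)(1-t^{n-2})$, which gives (3). The torus $T'$ contains an element without eigenvalues in $\mathbb F_q$, with blocks of orders $(q^{n-2}-1)/(q-1)$ and $q+1$. Criterion (C) applies with $r_n$, or with $7$ if $(n,q)=(6,2)$.

For $\mathrm{Sp}_{2n}(2)$, take $T=L_{(n,-\eta)}$ and $T'=C_{2^{n-1}-\eta}\times C_3<L=L_{(n-1,\eta)}$. All non-identity elements of $T$ are derangements. So is any element of $T'$ with both components non-trivial. If $m$ is the exponent of $T'$, then $|T:T^m|\le3$ and $|T|\ge7$. Thus the pair is admissible.

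We have $R_{T'}=R_L(1)-R_L(\mathrm{St})$. Proposition 5 and Alvis–Curtis duality $\chi\mapsto\chi^*$ give
$$R_T*R_{T'}=1-\hat\chi\pm(\hat\chi^*-\widehat{\mathrm{St}}).$$
The two functions in the proof of Lemma 3 are supported on $\Delta$, so they are orthogonal to $1+\rho$. Each therefore contains $\rho$ with multiplicity $-1$, and $\hat\rho$ has coefficient $+1$ above. As $\rho(1)$ is odd, $\rho\ne\mathrm{St}$. This forces (3).

**(e) Two subgroups of $\mathrm U_6(2)$** [ATLAS].

The subgroup $\mathrm U_4(3).2$ has two classes of elements of order $8$. It therefore misses one of the three classes of regular unipotent elements. Take $|T|=33$ and $\theta$ of order $11$. Then $R_T(1-\theta)$ is supported on $\Delta$, and its constituents are $\mathrm{GU}_6(2)$-invariant. The three classes fuse in $\mathrm{GU}_6(2)$, so the mean in the proof of Theorem 2 is the same on each of them. Hence $H$ is good.

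The subgroup $M_{22}$ meets one class of elements of order $7$ and two of order $11$, with centralisers in $S$ of orders $7$ and $11$. It meets three classes of elements of orders $5,6,8$, with centralisers of order at least $30$. It meets at most five other classes, with centralisers of order at least $100$. Since
$$\tfrac17+\tfrac2{11}+\tfrac3{30}+\tfrac5{100}<\tfrac12,$$
more than half of all elements are derangements. So $\Delta\cap g\Delta\ne\emptyset$ for every $g$.

### 4.4 All other subgroups

We have now treated all reducible subgroups, all field extension subgroups, and $\mathrm O^\pm_{2n}(q)<\mathrm{Sp}_{2n}(q)$. Let $H$ be a subgroup not yet treated, and let $d$ be the dimension of the natural module. We show that Lemma 6 applies.

**Dimension $d\ge13$.** We use two consequences of [GPPS], namely [GM1, Theorem 2.2] and [GM2, Corollary 3.4]. Let $Y\le\mathrm{GL}_d(Q)$ be irreducible. Suppose that it contains no classical group of dimension $d$, preserves no extension field structure, and normalises no subfield subgroup. Then:

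1. For $e>d/2$, no element of $Y$ has order dividing $\Phi_e^*(Q)$ and exceeding $2e+1$.
2. If $Y$ has elements of orders $\Phi^*_{e_1}(Q)$ and $\Phi_{e_2}^*(Q)$ with $e_1>e_2>d/2$, then $Q=2$ and $e_1,e_2\in\{10,12,18\}$. Moreover, $Y$ normalises $A_{d+1}$ or $A_{d+2}$ on its deleted permutation module.

Subfield subgroups strongly miss all the types used below, by the choice of $r_e$. So we may apply these statements to $H$.

In the unitary case, choose two odd types $a>n/2$ other than $9$. By [GM1, Lemma 2.1], $\Phi_{2a}^*>2a+1$. Statement 1, with $Q=q^2$ and $e=a$, shows that $H$ strongly misses both.

Otherwise, take the three largest types $(a,-)$. They satisfy $2a>d/2$. By statement 2, $H$ strongly misses two of them, except in the alternating case. There it strongly misses the one with $2a\notin\{10,12,18\}$. It also misses the others, because its eigenvalues have order at most $d+2<2^a+1$.

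**Dimension $d\le12$.** Here we read the tables of maximal subgroups in [BHR, Ch. 8]. Every remaining insoluble subgroup misses both of the following types, and at least one strongly:

- $n$ and $n-1$, in $\mathrm{SU}_n(q)$;
- $(n,+)$ and $(n,-)$, in $\mathrm{Sp}_{2n}(q)$ and $\Omega_{2n+1}(q)$;
- $(n,\eta)$ and one of $(n-1,\pm)$, in $\Omega^\eta_{2n}(q)$.

The check compares $\Phi^*_{e(\tau)}$ and $m_\tau$ with the orders of elements and eigenvalues of $H$. The closest cases are these.

| Group | $H$ | Prime not dividing $\lvert H\rvert$ | Missing eigenvalue order |
|---|---|---|---|
| $\mathrm{SU}_4(5)$ | $A_7$ | 13 | 126 |
| $\mathrm{SU}_5(2)$ | $3^4{:}S_5$ | 11 | 15 |
| $\mathrm{Sp}_6(5)$ | $J_2$ | 31 | 126 |
| $\mathrm{Sp}_8(2)$ | $S_{10}$ | 17 | 15 |
| $\Omega_7(3)$ | $2^6{:}A_7$, $\mathrm{Sp}_6(2)$ | 13 | 14 |
| $\Omega_7(5)$ | $2^6{:}A_7$, $\mathrm{Sp}_6(2)$ | 31 | 63 |
| $\Omega_8^+(3)$ | $\Omega_8^+(2)$, $\mathrm O_4^-(3)\wr2$ | 13 | 40 |
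| $\Omega_{10}^-(2)$ | $A_{12}$ | 17 | 33 |
| $\Omega_{12}^-(2)$ | $A_{13}$, $\mathrm L_3(3)$ | 31 | 65 |

This completes the classical groups.

## 5. Exceptional groups

By (D3), a unipotent character of $r$-defect zero does not occur in $R_T$ if $T$ has a regular element of order divisible by $r$. Character degrees are taken from [Ca, §13.9]. Maximal overgroups of cyclic tori are taken from the tables in [GM1, §2] and [GM2, §2], which extend work of Weigel.

### 5.1 The groups $G_2(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)$

Here $q\ge3$ for $G_2$ and $q\ge8$ for ${}^2F_4$. The maximal subgroups are listed in [BHR, Ch. 8] and [Ma].

Let $T$ have order $\Phi_3$ or $\Phi_6$ in $G_2(q)$, order $\Phi_{12}$ in ${}^3D_4(q)$, and order $q^2+q+1+(q+1)\sqrt{2q}$ in ${}^2F_4(q)$.

Let $M$ be a Levi factor of a maximal parabolic subgroup. Then $\zeta_M=R_M(1-\mathrm{St})$ is the average of $R_{T'}$ over the classes of non-split tori of $M$. There is one such class, or two if $M$ has Suzuki type.

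The relative Weyl group is dihedral, and $\zeta_M$ involves only the four characters labelled by its linear characters. Besides $1$ and $\mathrm{St}$, their degrees are
$$\tfrac13q\Phi_3\Phi_6\ \text{(twice)};\qquad q\Phi_{12},\ q^7\Phi_{12};\qquad q\Phi_6\Phi_{12},\ q^5\Phi_6\Phi_{12},$$
in the three families respectively. These characters do not occur in $R_T$. So $(R_T,\zeta_M)$ is thin.

Lemma 4 deals with the following subgroups.

- In $G_2(q)$: type $A_1\tilde A_1$; $\mathrm{SL}_3(q).2$ and $\mathrm{SU}_3(q).2$ for odd $q$; $2^3.\mathrm L_3(2)$ for $q=3$; and $\mathrm L_2(13)$ for $q=3,4$.
- In ${}^3D_4(q)$: type $A_1(q^3)A_1(q)$.
- In ${}^2F_4(q)$: $\mathrm{SU}_3(q).2$, $\mathrm{PGU}_3(q).2$ and $\mathrm{Sp}_4(q).2$.

Their unipotent elements either lie in a proper connected reductive subgroup of maximal rank, or have too small an order. Regular unipotent elements have order $9$ in $G_2(3)$, $8$ in $G_2(4)$, and $16$ in ${}^2F_4(q)$. For $\mathrm L_2(13)$, use a cyclic torus of order $q^2-1$. In the other cases, one of $r_3,r_6,r_{12}$ divides $|G|$ but not $|H|$.

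For every other insoluble maximal $H$, we can choose $T$ to contain a derangement of order prime to $3$, and hence prime to $|M|$. It remains to choose $M$ so that its non-split tori contain derangements.

- In $G_2(q)$, the two choices give non-conjugate cyclic groups of order $q^2-1$. Each remaining $H$ has at most one class of cyclic subgroups of that order.
- In ${}^3D_4(q)$, the tori are cyclic of orders $(q^3-1)(q+1)$ and $(q^3+1)(q-1)$. No remaining $H$ has elements of both orders.
- In ${}^2F_4(q)$, the parabolic with Levi factor of type $A_1$ has order prime to $q^2+1$, so take $M$ of Suzuki type. The other remaining subgroups have no element of order $q^2-1$, so take $M$ of type $A_1$.

### 5.2 The groups $F_4(q)$

We use the following result [GM1, Theorem 7.6; see also Mal, §5].

> **(GM)** In $F_4(q)$, the product of two regular classes from the tori of orders $\Phi_8,\Phi_{12}$ contains every non-identity element. The same holds in $E_8(q)$ for $\Phi_{20},\Phi_{24}$.

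The choice of regular elements is immaterial. The tori have coprime orders, so only unipotent characters contribute, and (D3) applies.

By (GM), we may assume that $H$ contains one of the cyclic tori $T_8,T_{12}$. If it contains $T_8$, it has type $B_4$ up to an automorphism. Lemma 4 then applies with $r_{12}$.

If it contains $T_{12}$, then up to an automorphism $H={}^3D_4(q).3$, or $q=2$ and $H$ is ${}^2F_4(2)$ or $\mathrm L_4(3).2$. In each case $r_8\nmid|H|$. Lemma 4 handles ${}^3D_4(q).3$ when $p\ne3$.

For the other cases, let $w$ have type $A_2\tilde A_1$. The principal series constituents of $R_{T_8}$ are labelled by characters of $W$ of degrees $1,9,16,9,1$. Those of degree $9$ have $3$-defect zero, so they vanish at $w$. The one of degree $16$ is the unique character of that degree, so it vanishes on odd elements. By (1), $(R_{T_8},R_{T_w})$ is thin.

It remains to find a derangement in $T_w$, which has order $(q^3-1)(q+1)$. For the two subgroups with $q=2$, take an element of order $7$.

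For $p=3$, take a regular element of $T_w$, such as one with components of orders $r_3$ and $q^2-1$ in $A_2\tilde A_2$. All semisimple elements of $H$ lie in ${}^3D_4(q)$. The types of its tori have order $3$ in $W/W(D_4)\cong S_3$, whereas $w$ maps to a transposition. So this regular element is a derangement.

### 5.3 The groups $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$

**Lemma 7.** *Let $H$ be maximal.*

1. *In $E_6(q)$, if $r_5r_8$ divides $|H|$, then $H$ is a parabolic of type $D_5$. In ${}^2E_6(q)$, if $r_{10}r_8$ divides $|H|$, then $H$ has type ${}^2D_5(q)\times(q+1)$.*
2. *In $E_7(q)$, $r_5r_7r_{14}$ does not divide $|H|$.*
3. *In $E_8(q)$, neither $r_7r_{20}$ nor $r_7r_{24}$ divides $|H|$.*

*Proof.* Part 1 is read from [CST]. For the others, use [LS, Theorem 8].

For subgroups arising from positive-dimensional subgroups, the order formulae give the claims. In $E_7(q)$, only type $A_1(q^7)$ has order divisible by $r_7r_{14}$. In $E_8(q)$, those with order divisible by $r_{20}$ or $r_{24}$ have type ${}^2A_4(q^2)$, ${}^3D_4(q^2)$ or ${}^2A_2(q^4)$. Subfield subgroups are excluded by the choice of $r_{14},r_{20},r_{24}$.

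Next consider the finite lists: exotic local subgroups, the Borovik subgroup, and almost simple subgroups not of Lie type in characteristic $p$. The only prime congruent to $1\bmod7$ that occurs is $29$, for $\mathrm L_2(29)$ and $\mathrm{Ru}$. Neither order has a prime divisor congruent to $1$ modulo $5$ or $8$.

In the remaining case, the socle has Lie type over $\mathbb F_{p^k}$ and untwisted rank at most $4$. Moreover $p^k\le16$, or the type is $A_1,{}^2B_2,{}^2G_2$ and $p^k\le2624$. Divisibility by $r_7$ forces $7\mid k$, and hence $k=7$. The order of $p$ modulo any prime divisor $r>7$ of $|H|$ then divides $28$ or $42$. This excludes $r_5,r_{20},r_{24}$. ∎

We also use Ennola duality [BMM, §3]. Replacing $q$ by $-q$ gives a signed bijection of unipotent characters compatible with the $R_T$. It transfers our thin pairs from $E_6$ to ${}^2E_6$, and from $E_7$ to itself.

**$E_6(q)$.** Let $T_9,T_8$ have orders $\Phi_9$ and $(q^2-1)\Phi_8$. Let $\xi_5$ be the average of $R_{T_w}$ for $w$ of types $A_4$ and $A_4A_1$. Three pairs are thin.

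- $(R_{T_c},\xi_5)$ is thin because the average of $\det(1-tw)$ is $1-t^5$.
- $(R_{T_9},R_{T_8})$ is thin because only $1$ and $\mathrm{St}$ have generic degree prime to $\Phi_8\Phi_9$.
- For $(R_{T_9},\xi_5)$, the principal series constituents of $R_{T_9}$ have labels of degrees $1,20,64,90,64,20,1$. Those of degrees $20$ and $90$ vanish on both elements $w$. The sign character has average zero. The two of degree $64$ differ by the sign character and take values $\pm1$ on these elements, so exactly one has non-zero average.

If $H$ contains a conjugate of $T_9$, then it has type $\mathrm{SL}_3(q^3).3$. Its order is prime to $r_5r_{12}$, so the first pair is admissible.

Otherwise $T_9$ contains a derangement. The second or third pair is then admissible unless $r_5r_8$ divides $|H|$. By Lemma 7, we are left with a $D_5$ parabolic, which fixes a line in a $27$-dimensional module.

Take $w$ of type $A_5$. Then $\det(1-tw)=1-t^6$, so $(R_{T_c},R_{T_w})$ is thin. The module restricts to $\mathrm{SL}_6(q)$ as $\Lambda^2V\oplus V^*\oplus V^*$, or its dual. An element of order $r_3$ in $T_w$ has no eigenvalue in $\mathbb F_q$ on it, so it is a derangement. As $r_{12}\nmid|H|$, criterion (C) applies.

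**${}^2E_6(q)$.** The first part of the argument carries over by Ennola duality, with $r_{10}$ and $\mathrm{SU}_3(q^3).3$ in place of $r_5$ and $\mathrm{SL}_3(q^3).3$. This leaves ${}^2D_5(q)\times(q+1)$. Lemma 4 applies to it, with $r_{12}$.

**$E_7(q)$.** The Coxeter torus has order $(q+1)\Phi_{18}$. For $w$ of type $A_6$, we have $\det(1-tw)=1-t^7$. Averaging over a Coxeter element of $A_4$ times all of $W(A_2)$ gives $1-t^5$. By (2) and (C), $H$ is good if $T_c$ contains a derangement and $r_5r_7\nmid|H|$.

The Ennola dual of the first pair consists of tori of orders $(q-1)\Phi_9$ and $q^7+1$. Call the former $T_9$. Then $H$ is also good if $T_9$ contains a derangement and $r_{14}\nmid|H|$.

If $T_c$ contains no derangement, then $H$ has type ${}^2E_6(q)\times(q+1)$. Its order is prime to $r_9r_{14}$, so the second criterion applies.

If $r_5r_7$ divides $|H|$, then $r_{14}\nmid|H|$ by Lemma 7. The maximal overgroups of $T_9$ are the $E_6$ parabolics and the normaliser of their Levi factor, and their orders are prime to $r_7$. So the second criterion applies again.

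**$E_8(q)$.** By (GM), we may assume that $r_{20}$ or $r_{24}$ divides $|H|$. Then $r_7\nmid|H|$ by Lemma 7. The only maximal overgroup of the Coxeter torus has order $30\Phi_{30}$, so a generator of $T_c$ is a derangement.

The average of $\det(1-tw)$ for $w$ of types $A_6$ and $A_6A_1$ is $1-t^7$. Both tori have order divisible by $r_7$. Now (2) and (C) give a thin admissible pair.

### 5.4 The Tits group

We use [ATLAS]. The insoluble maximal subgroups are $A_6.2^2$, $\mathrm L_3(3){:}2$ and $\mathrm L_2(25)$.

For the first, all elements of orders $12,13,16$ are derangements. Their proportion is $\frac16+\frac2{13}+\frac14>\frac12$.

For the other two, the class $10A$ consists of derangements. Exactly ten characters are non-zero on it, each with value $\pm1$. Their degrees are
$$1,\ 26,\ 26,\ 78,\ 351,\ 351,\ 351,\ 624,\ 624,\ 1728.$$
So $g\in(10A)^2$ whenever the sum of $\hat\chi(g)$ over these characters is non-zero.

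For the nine non-trivial characters, $\sum\chi(1)^{-2}<1/300$. If $g^2\ne1$, then $|C_S(g)|\le192$, so the sum of the $\hat\chi(g)$ is positive by Cauchy–Schwarz. The character table shows that it is also positive on both classes of involutions.

This completes the proof of Theorem 1. ∎
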